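\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\newcommand{\abs}[1]{\left| #1\right|}
\begin{document}
\title{On the lifetime of a superlight scalar boson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{%
We show that a weakly interacting scalar boson of 38 MeV, with general couplings to quarks, gluons and photons, has a two-photon coupling below $10^{-6}$ GeV$^{-1}$ and a proper decay length above 700 m. Cancellations among the couplings are allowed for, and no model of hadronic production is used. The diphoton enhancements attributed to the $E(38)$ therefore cannot be decays of such a boson at the target.
}
\maketitle

\section{Introduction}
\label{intro}

Fifteen years ago, van Beveren and Rupp proposed a scalar boson of about 38 MeV, the $E(38)$ \cite{BR}. Together with Coito, they identified it with a Higgs-type field that couples to quarks in proportion to their masses \cite{BCR}. Their main evidence is an excess of some 46000 photon pairs in COMPASS data. Members of COMPASS ascribe the low-mass structures to secondary interactions and reconstruction cuts \cite{COMPASS}, an explanation that is disputed in Refs.~\cite{BCR,reply}. A Dubna group has since reported a peak at the same mass \cite{Dubna}, and the signal is still being interpreted as a particle \cite{Wong}.

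Meson decays strongly constrain light scalars \cite{Batell,Delaunay}. Two obstacles prevent those constraints from deciding the matter. Each decay limits one combination of couplings, so that cancellations are possible. Moreover, turning a coupling into a yield requires a model of soft hadronic collisions.

Here we study the lifetime instead, since a boson must decay near the target to produce a peak at its true mass. For a pointlike photon coupling much is known. Beam dumps exclude intermediate values \cite{dumps,compile,NA64}. Larger values were limited at LEP through unresolved photon pairs by Jaeckel and Spannowsky \cite{JS}, and more strongly, for masses above 50 MeV, by Knapen, Lin, Lou and Melia \cite{KLLM}. Recently Knapen applied the same idea at the LHC \cite{Knapen}. His bound weakens below 0.2 GeV because the decays become displaced. He suggested that monophoton searches, used for such particles in Ref.~\cite{MS}, might help at lower masses, but left that analysis open. However, none of these collider bounds applies by itself to the $E(38)$. A photon coupling generated by light quarks dies out at high energy, as it does for the $\pi^{0}$.

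We therefore treat both kinds of coupling together. For a real scalar $\phi$ of mass $m=38$ MeV we take
\begin{equation}
{\cal L}=-\phi\sum_{q}y_{q}\bar{q}q+c_{G}\,\phi\,G^{a}_{\mu\nu}G^{a\mu\nu}
+\frac{h}{4}\,\phi\,F_{\mu\nu}F^{\mu\nu}
+\frac{h_{Z}}{4}\,\phi\,F_{\mu\nu}Z^{\mu\nu}+\dots
\label{lag}
\end{equation}
The dots stand for couplings to the $ZZ$ and $WW$ field strengths and for arbitrary flavour-changing quark couplings. No relation among the coefficients is imposed. We make two assumptions.
\begin{itemize}
\item[(A)] The boson has no direct coupling to leptons, and $\abs{y_{t}}\leq 1$. There are no other new particles up to the few TeV probed at the LHC.
\item[(B)] The boson penetrates matter, with an absorption cross section below about 10 $\mu$b per nucleon.
\end{itemize}
Our result for the total on-shell two-photon coupling $g$ is
\begin{equation}
\abs{g}<10^{-6}\;{\rm GeV}^{-1}\;,\qquad
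\Gamma_{\phi}<2.8\times 10^{-10}\;{\rm eV}\;,\qquad
c\tau>700\;{\rm m}\;.
\label{main}
\end{equation}
This is a phenomenological bound. It follows from leading-order amplitudes and from published limits at 90\% or 95\% confidence level. No simulation is involved, and the allowances for hadronic and detector effects are stated where they enter.

In Sect.~\ref{soft} we bound the part of $g$ that quarks and gluons can generate. In Sect.~\ref{life} we use that bound to exclude all larger values of $g$, and we return to the diphoton signals.

\section{Two-photon coupling}
\label{soft}

Let $F(s)$ be the $\phi\gamma\gamma^{\ast}$ form factor at photon virtuality $s$, so that $g=F(0)$. From now on, photon couplings are quoted in TeV$^{-1}$. Under assumption (A) the two-photon mode saturates the width, apart from Dalitz decays of less than 1\%. The width, the proper decay length and the decay length at momentum $p$ are
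\begin{equation}
\Gamma_{\phi}=\frac{g^{2}m^{3}}{64\pi}\;,\qquad
c\tau=\frac{0.723\;{\rm mm}}{g^{2}}\;,\qquad
\ell(p)=\frac{19.03\;{\rm mm}}{g^{2}}\,\frac{p}{\rm GeV}\;.
\label{length}
\end{equation}
Throughout this section we suppose that $\abs{g}\geq 0.8$. Then $c\tau<1.2$ mm, and a $\phi$ emitted by a meson appears as two photons. We use no weak decays, so flavour-changing couplings play no role.

\subsection{Quark loops}

A constant field $\phi$ merely shifts the parameters of QCD. We describe these shifts, in GeV$^{-1}$, by
\begin{equation}
\kappa=\frac{\partial\ln\Lambda}{\partial\phi}\;,\qquad
d_{\ell}=\frac{\partial\ln(\hat{m}/\Lambda)}{\partial\phi}\;,\qquad
d_{s}=\frac{\partial\ln(m_{s}/\Lambda)}{\partial\phi}\;,\qquad
\kappa_{Q}=\frac{y_{Q}}{m_{Q}}\;.
\end{equation}
Here $\Lambda$ is the three-flavour QCD scale, $\hat{m}=(m_{u}+m_{d})/2$ and $Q=c,b,t$. The light masses are renormalisation-group invariant, and the heavy ones are taken at their own scale.

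The low-energy theorem for a Higgs-type particle \cite{LET} states that $g=\partial\ln\alpha(0)/\partial\phi$. Quarks contribute $I/3\pi$ to $1/\alpha(0)$, where $I=\int^{\mu^{2}}R(s)\,ds/s$ and $R$ is the hadronic ratio in $e^{+}e^{-}$ annihilation. A heavy quark of charge $e_{Q}$ adds $3e_{Q}^{2}\ln(\mu^{2}/m_{Q}^{2})$ to $I$. The light-quark part is dimensionless, so it is annihilated by $\mu\partial_{\mu}+\Lambda\partial_{\Lambda}+\sum m_{q}\partial_{m_{q}}$. Eliminating the derivative with respect to $\Lambda$, we obtain
\begin{equation}
g=h+1.549\left[R_{3}\kappa+a_{\ell}d_{\ell}+a_{s}d_{s}
+\frac{4}{3}\kappa_{c}+\frac{1}{3}\kappa_{b}+\frac{4}{3}\kappa_{t}\right]\;.
\label{let}
\end{equation}
The prefactor is $10^{3}\times 2\alpha/3\pi$. The constant $R_{3}$ lies between 2 and 2.2 when QCD corrections are included. Furthermore, $a_{\ell}=-\frac{1}{2}\partial I/\partial\ln\hat{m}$ and $a_{s}=-\frac{1}{2}\partial I/\partial\ln m_{s}$.

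Charged pions and kaons each contribute $\frac{1}{4}\ln(\mu^{2}/m_{\pi,K}^{2})$ to $I$, which gives $a_{\ell}=0.13$ and $a_{s}=0.12$. The quark-mass dependence of the vector mesons raises both to an estimated 0.2. We allow
\begin{equation}
0\leq a_{\ell},\,a_{s}\leq 0.35\;.
\label{arange}
\end{equation}

For $\sqrt{s}\geq 180$ GeV the loops of the five lighter quarks drop out of $F(s)$. What remains of them is of relative order $(m_{q}^{2}/s)\ln^{2}(s/m_{q}^{2})$ or $\alpha_{s}^{2}$, and we neglect it. The top loop departs from its static value by less than twice that value, the maximum being at the $t\bar{t}$ threshold \cite{HHG}. Hence $F(s)-g$ is controlled by the bracket in Eq.~(\ref{let}).

We bound that bracket with the data of Table~\ref{inputs}. Most of those measurements were not designed for a photon pair of 38 MeV, so we weaken them to allow for a different acceptance.

\begin{table}[htbp]
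\centering
\begin{tabular}{llll}
\hline
Decay & Branching fraction \cite{PDG} & Applied to & Limit used\\
\hline
$\pi^{0}\to 4\gamma$ & $<2\times 10^{-8}$ & $\pi^{0}\to\phi\gamma\gamma$ & $10^{-7}$\\
$\eta\to\pi^{0}\gamma\gamma$ & $2.6\times 10^{-4}$ & $\eta\to\pi^{0}\phi$ & $10^{-3}$\\
$\eta'\to\eta\gamma\gamma$ & $<1.33\times 10^{-4}$ & $\eta'\to\eta\phi$ & $10^{-3}$\\
$J/\psi\to\gamma\gamma$, $3\gamma$ & $<2.7\times 10^{-7}$, $1.2\times 10^{-5}$ & $J/\psi\to\gamma\phi$ & $3\times 10^{-5}$\\
$\Upsilon\to\gamma+{\rm axion}$ \cite{ARGUS} & $<1.3\times 10^{-3}$ & $\Upsilon\to\gamma\phi$ & $1.3\times 10^{-3}$\\
\hline
\end{tabular}
\caption{Decay data and the limits adopted here. In $J/\psi$ decay the two photons from $\phi$ may be either merged or resolved.}
\label{inputs}
\end{table}

\subsection{Pion decay into four photons}

Under a shift of $\phi$, the pion decay constant scales as $\Lambda$ and the quark condensate as $\Lambda^{3}$. The Wess--Zumino term is topological and does not change. At leading chiral order this gives
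\begin{equation}
{\cal L}_{\pi}=\frac{1}{2}(1+2\kappa\phi)(\partial\pi)^{2}
-\frac{1}{2}m_{\pi}^{2}\left[1+(4\kappa+d_{\ell})\phi\right]\pi^{2}
+\frac{g_{\pi}}{4}\,\pi F_{\mu\nu}\tilde{F}^{\mu\nu}\;.
\end{equation}
Consider $\pi^{0}\to\phi\pi^{0\ast}\to\phi\gamma\gamma$, with $x=M_{\gamma\gamma}^{2}/m_{\pi}^{2}$ and $r=m/m_{\pi}=0.2815$. The $\phi\pi\pi$ vertex equals $im_{\pi}^{2}[\kappa(1+x-r^{2})-4\kappa-d_{\ell}]$. After multiplication by the pion propagator, the amplitude becomes the $\pi\gamma\gamma$ vertex times
\begin{equation}
-\left(\frac{u}{1-x}+\kappa\right)\;,\qquad u=d_{\ell}+(2+r^{2})\kappa\;.
\end{equation}
The squared $\pi\gamma\gamma$ vertex scales as $x^{2}$. Factorising the phase space, we find
\begin{equation}
\frac{\Gamma(\pi^{0}\to\phi\gamma\gamma)}{\Gamma(\pi^{0}\to\gamma\gamma)}
=\frac{m_{\pi}^{2}}{16\pi^{2}}\left(J_{2}u^{2}+2J_{1}u\kappa+J_{0}\kappa^{2}\right)\;,
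\end{equation}
where
\begin{equation}
J_{n}=\int_{0}^{(1-r)^{2}}\!dx\,\frac{x^{2}\sqrt{[(1-r)^{2}-x][(1+r)^{2}-x]}}{(1-x)^{n}}\;.
\end{equation}
The values are $J_{0}=0.0171$, $J_{1}=0.0266$ and $J_{2}=0.0423$. Since $J_{1}^{2}\leq J_{0}J_{2}$, the quadratic form is at least $J_{2}w^{2}$, with $w=u+\kappa J_{1}/J_{2}$. The branching fraction is thus at least $4.8\times 10^{-6}w^{2}$, and Table~\ref{inputs} implies
\begin{equation}
\abs{w}=\abs{d_{\ell}+2.71\,\kappa}<0.15\;.
\label{wbound}
\end{equation}
This constraint also covers equal Yukawa couplings to $u$, $d$ and $s$, to which the transitions considered next are blind.

\subsection{$\eta$ and $\eta'$ decays}

In the nonstrange--strange basis, the isoscalar mass matrix $M^{2}$ is the sum of ${\rm diag}(m_{\pi}^{2},m_{ss}^{2})$ and an anomaly term proportional to $\Lambda^{2}$. Here $m_{ss}^{2}=2m_{K}^{2}-m_{\pi}^{2}=0.47$ GeV$^{2}$. Consequently,
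\begin{equation}
\partial M^{2}/\partial\phi=2\kappa M^{2}+{\rm diag}(m_{\pi}^{2}d_{\ell},\,m_{ss}^{2}d_{s})\;.
\end{equation}
The first term is diagonal in the physical basis, and so is the common rescaling of the kinetic terms. For a mixing angle of $40^{\circ}$, the second term gives
\begin{equation}
\abs{{\cal A}(\eta'\to\eta\phi)}=0.49\,\abs{m_{ss}^{2}d_{s}-m_{\pi}^{2}d_{\ell}}\;.
\end{equation}
The partial width is $\abs{\cal A}^{2}p/8\pi m_{\eta'}^{2}$, with $p=0.321$ GeV, and the total width is 188 keV. Table~\ref{inputs} then requires $\abs{\cal A}<3.7$ MeV. We double this value to allow for higher chiral orders, and use Eq.~(\ref{wbound}), to obtain
\begin{equation}
\abs{d_{s}}<0.032+0.04\abs{d_{\ell}}<0.038+0.11\abs{\kappa}\;.
\label{sbound}
\end{equation}

In the same way, $\abs{{\cal A}(\eta\to\pi^{0}\phi)}=(m_{\eta}^{2}-m_{\pi}^{2})\abs{\partial\epsilon/\partial\phi}$. Here $\epsilon\approx 0.012$ is the $\pi^{0}$--$\eta$ mixing angle, proportional to $(m_{d}-m_{u})/(m_{s}-\hat{m})$. The data give $\abs{\partial\ln\epsilon/\partial\phi}<0.06$. So the logarithmic derivative of $(m_{d}-m_{u})/\Lambda$ is of order 0.1 at most. It enters Eq.~(\ref{let}) and the nucleon coupling with isospin-breaking coefficients of order 1\%, which justifies omitting it.

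\subsection{Neutron scattering}

The angular distribution of keV neutrons scattered by lead limits the nucleon coupling to $g_{N}^{2}/4\pi<3.4\times 10^{-11}(m/{\rm MeV})^{4}$ \cite{BE}. At our mass this means $\abs{g_{N}}<0.030$. The nucleon mass is homogeneous of degree one in $\Lambda$ and the quark masses. Therefore
\begin{equation}
g_{N}=\frac{\partial M_{N}}{\partial\phi}
=M_{N}\kappa+\sigma_{\ell}d_{\ell}+\sigma_{s}d_{s}
=(M_{N}-2.71\,\sigma_{\ell})\,\kappa+\sigma_{\ell}w+\sigma_{s}d_{s}\;.
\end{equation}
We let both sigma terms vary between 0 and 65 MeV. Equations~(\ref{wbound}) and (\ref{sbound}) then yield
\begin{equation}
0.763\abs{\kappa}<0.030+0.065\,(0.15+0.038+0.11\abs{\kappa})\;,
\end{equation}
so that $\abs{\kappa}<0.057$ and $\abs{d_{s}}<0.045$.

In terms of $w$, the light-quark part of Eq.~(\ref{let}) reads
\begin{equation}
\delta_{\rm light}=1.549\left[(R_{3}-2.71\,a_{\ell})\,\kappa+a_{\ell}w+a_{s}d_{s}\right]\;.
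\label{dlight}
\end{equation}
When the bounds are inserted, the coefficient of $a_{\ell}$ is $0.15-2.71\times 0.057$, which is slightly negative. Hence
\begin{equation}
\abs{\delta_{\rm light}}<1.549\,(2.2\times 0.057+0.35\times 0.045)<0.22\;,
\end{equation}
almost independently of $a_{\ell}$.

\subsection{Heavy quarks}

For a vector quarkonium $V$, Wilczek's formula \cite{Wilczek} reads
\begin{equation}
\frac{\Gamma(V\to\gamma\phi)}{\Gamma(V\to\mu^{+}\mu^{-})}=\frac{C\,y_{Q}^{2}}{2\pi\alpha}\;.
\end{equation}
We allow QCD and relativistic corrections to reduce $C$ from 1 to 0.1. With leptonic fractions of 5.97\% and 2.48\%, Table~\ref{inputs} gives $\abs{y_{c}}<0.0152$ and $\abs{y_{b}}<0.155$. For masses of 1.27 and 4.18 GeV, this means $\abs{\kappa_{c}}\leq 0.012$ and $\abs{\kappa_{b}}\leq 0.037$. The contributions to Eq.~(\ref{let}) are at most 0.025 and 0.019. The static top loop is at most 0.012, so it changes by less than 0.024.

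In all the above processes $\phi$ can also be emitted through $g$ itself. A cancellation against such an amplitude could shift our parameters by amounts of order $g$, in common units. Because of the factor $2\alpha/3\pi$, the effect on Eq.~(\ref{let}) is below $0.01\abs{g}$. Adding all terms, we arrive at
\begin{equation}
\abs{F(s)-g}<0.29+0.01\abs{g}
\qquad\left(\abs{g}\geq 0.8,\;\sqrt{s}\geq 180\;{\rm GeV}\right)\;.
\label{rigid}
\end{equation}
Thus a photon coupling of this size must survive at high energy, however the quark and gluon couplings are tuned.

For the boson of Ref.~\cite{BCR}, whose two-photon decay proceeds through quarks, one has $h=0$. Then Eq.~(\ref{let}) gives $\abs{g}<0.3$, in contradiction with $\abs{g}\geq 0.8$. The contradiction persists even for $\abs{y_{t}}=4\pi$, which adds 0.15. In that case no high-energy input is needed, and one may go directly to Sect.~\ref{dump}.

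\section{Lifetime of a superlight scalar boson}
\label{life}

\subsection{Annihilation into $\gamma\phi$}

Take a massless fermion with charge $Q$, with $N_{c}$ colours, and with $Z$ couplings $z_{\chi}=T_{3\chi}-Qs_{W}^{2}$ for the two chiralities $\chi$. We use $s_{W}^{2}=0.231$. In the centre-of-mass frame, the amplitude for $f\bar{f}\to\gamma\phi$ equals
\begin{equation}
\frac{e}{2}\,(QF+z_{\chi}G)\;j\cdot\varepsilon^{\ast}\;,\qquad
G=\frac{F_{Z}}{2s_{W}c_{W}}\,\frac{s}{s-M_{Z}^{2}}\;.
\end{equation}
Here $F_{Z}$ is the $\phi\gamma Z$ form factor, normalised like $h_{Z}$. The fermion current $j$ obeys $\sum_{\varepsilon}\abs{j\cdot\varepsilon^{\ast}}^{2}=s(1+\cos^{2}\theta)$. It follows that
\begin{equation}
\frac{d\sigma}{d\cos\theta}=\frac{\alpha\,(1+\cos^{2}\theta)}{128N_{c}}\,W_{f}\;,\qquad
W_{f}=\sum_{\chi}\abs{QF+z_{\chi}G}^{2}\;.
\label{xsec}
\end{equation}
The same expression holds for a pseudoscalar. Emission through a Yukawa coupling flips the chirality, so it can only add to the rate.

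For any set of fermions, put $a=\sum Q^{2}$, $b=\sum Qz_{\chi}$ and $c=\sum z_{\chi}^{2}$, summed over flavours and chiralities. Minimising over the unknown complex $G$ gives
\begin{equation}
\sum_{f}W_{f}\geq\left(a-b^{2}/c\right)\abs{F}^{2}\;.
\label{minG}
\end{equation}
For the electron $(a,b,c)=(2,\,0.038,\,0.126)$. So $Z$ exchange can lower the rate by at most 0.6\%.

\subsection{Electron-positron annihilation into photon pairs}
\label{lep}

At LEP2 the two photons from $\phi$ are about 1 mrad apart and form a single shower. The reaction $e^{+}e^{-}\to\gamma\phi$ is then recorded as $e^{+}e^{-}\to\gamma\gamma$. The four LEP experiments fitted that process with an additional term
\begin{equation}
\frac{d\sigma}{d\abs{\cos\theta}}=\pi\alpha^{2}s\,\lambda\,(1+\cos^{2}\theta)\;,\qquad
\lambda=\Lambda_{+}^{-4}\;.
\label{cutoff}
\end{equation}
Their combined limit is $\Lambda_{+}>431$ GeV, or $\lambda<29.0$ TeV$^{-4}$, at 95\% confidence level \cite{LEP}.

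Equations~(\ref{xsec}) and (\ref{cutoff}) have the same angular dependence. The published fit therefore measures
\begin{equation}
\lambda=\left\langle\frac{\xi\,P\,\abs{F(s)}^{2}}{32\pi\alpha s}\right\rangle\;,
\label{lambda}
\end{equation}
averaged over energies and experiments. Here $P$ is the probability of decay in front of the calorimeter, and $\xi$ collects the corrections to the rate. We bound the three factors as follows.
\begin{itemize}
\item The fit weights each energy by its luminosity times $s^{3}$. For the runs between 183 and 207 GeV this gives $\langle 1/s\rangle>(200\;{\rm GeV})^{-2}$.
\item The calorimeters lie more than 1.8 m from the interaction point, except for that of L3, which lies beyond 0.5 m. The four data sets are of similar size, and we assign the unfavourable weight 0.3 to L3. Then $P\geq 0.3(1-e^{-0.5\,{\rm m}/\ell})+0.7(1-e^{-1.8\,{\rm m}/\ell})$, with $\ell$ taken at the highest beam energy, 104.5 GeV.
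\item Vacuum polarisation of the virtual photon multiplies the rate by $[\alpha(s)/\alpha]^{2}\geq 1.14$. We assume that conversions and radiative effects cost at most 15\% relative to a true two-photon event. Including $Z$ exchange, $\xi\geq 0.95$.
\end{itemize}
At $\abs{g}=1.45$, Eqs.~(\ref{length}) and (\ref{rigid}) give $\ell=0.946$ m, $P\geq 0.718$ and $\abs{F}>1.145$. Hence
\begin{equation}
\lambda>\frac{0.95\times 0.718\times 1.311}{0.7336\times 0.04}\;{\rm TeV}^{-4}>30\;{\rm TeV}^{-4}\;.
\end{equation}
The lower bounds on $P$ and $\abs{F}$ both increase with $\abs{g}$. So all values $\abs{g}\geq 1.45$ are excluded.

\subsection{Missing transverse momentum}
\label{lhc}

Now let $0.8\leq\abs{g}\leq 1.45$. At the LHC such a boson often leaves the ATLAS calorimeters, which are contained within a radius of 4.25 m. A later decay gives neither calorimeter energy nor an inner track, and we count it as missing momentum. Both searches used below require more than 200 GeV of missing transverse momentum. In every signal bin the escape probability is therefore at least
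\begin{equation}
S(g)=\exp\left[-\frac{4.25\;{\rm m}}{\ell(200\;{\rm GeV})}\right]=e^{-1.117g^{2}}>0.095\;.
\label{escape}
\end{equation}
A finite-lifetime monojet analysis near the pion mass, which instead requires escape from the whole detector, is given in Ref.~\cite{Blinov}. We regard a signal as excluded if it exceeds an excluded one in every bin.

We first sharpen Eq.~(\ref{rigid}). The ATLAS monojet search limits the coefficient of $aG\tilde{G}$, for an escaping pseudoscalar $a$, to $8\times 10^{-6}$ GeV$^{-1}$ \cite{monojet}. The scalar has the same tree-level rate, so $\abs{c_{G}}<8\times 10^{-6}/\sqrt{S}<2.6\times 10^{-5}$ GeV$^{-1}$. We double this to allow for interference with the top loop. Matching across the heavy-quark thresholds, with $\alpha_{s}\geq 0.09$, gives
\begin{equation}
\abs{\kappa}=\abs{\frac{8\pi c_{G}}{9\alpha_{s}}+\frac{2}{27}\left(\kappa_{c}+\kappa_{b}+\kappa_{t}\right)}<0.006\;.
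\end{equation}
Equations~(\ref{arange}), (\ref{wbound}), (\ref{sbound}) and (\ref{dlight}) now imply $\abs{\delta_{\rm light}}<0.12$. With the heavy-quark terms added,
\begin{equation}
\abs{F(s)}>0.99\abs{g}-0.19\;.
\label{sharp}
\end{equation}

The ATLAS monophoton search excludes an escaping pseudoscalar with $F=0$ and $\abs{F_{Z}}=0.51$ \cite{monophoton}. That is not the coupling we need, but the limit can be converted without computing a hadronic cross section. For partonic energies above 400 GeV, the excluded benchmark has $\abs{G}\leq G_{0}=0.638$.

All flavours and chiralities share the angular distribution of Eq.~(\ref{xsec}). At each partonic energy, the accepted rate is thus proportional to
\begin{equation}
L_{u}W_{u}+L_{d}W_{d}=L_{d}\,(W_{u}+W_{d})+(L_{u}-L_{d})\,W_{u}\;,
\label{lumi}
\end{equation}
where $L_{u}$ and $L_{d}$ are the up-type and down-type luminosities. The only property of the proton that we use is $L_{u}\geq L_{d}$ at these energies.

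Both terms on the right of Eq.~(\ref{lumi}) are then nonnegative. By Eq.~(\ref{minG}), each is at least $(ac-b^{2})\abs{F}^{2}/(c^{2}G_{0}^{2})$ times its benchmark value. For $u$ and $d$ together, $ac-b^{2}=11/36$ and $c=0.3283$. For $u$ alone, $ac-b^{2}=1/9$ and $c=0.1434$. The ratios $(ac-b^{2})/c^{2}$ are 2.83 and 5.40. Taking the smaller one, we find in every bin and for every $F_{Z}$
\begin{equation}
\frac{N_{\phi}}{N_{\rm excluded}}>\frac{(0.99\abs{g}-0.19)^{2}\,e^{-1.117g^{2}}}{0.144}\;.
\label{ratio}
\end{equation}
The right-hand side equals 1.23 at $\abs{g}=0.8$ and 1.03 at $\abs{g}=1.45$. Its logarithm is concave in $\abs{g}$, so it exceeds unity on the whole interval, which is thereby excluded.

The margin at the upper end is small because Eq.~(\ref{escape}) gives every event the lowest accepted momentum. For transverse momenta above 250 and 375 GeV, the ratio there exceeds 1.6 and 3.0, respectively.

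There is also an independent check at low energy. By Eq.~(\ref{xsec}), the chain $J/\psi\to\gamma^{\ast}\to\gamma\phi$ has a width of $\abs{F}^{2}M_{\psi}^{2}/32\pi\alpha$ times the leptonic one. For $\abs{F}=1.2$ this is four times the limit on $J/\psi\to\gamma\gamma$. We do not rely on this check, since it depends on the merging efficiency and can be cancelled by a tuned $y_{c}$.

\subsection{Beam dumps}
\label{dump}

Below $\abs{g}=0.8$ we use Primakoff production. It takes place at almost vanishing photon virtuality, so it measures $g$ itself, whatever its origin. Other production mechanisms supply additional bosons.

Assumption (B) enters here. It keeps absorption below 1\% in NA64, and below roughly 20\% in the long shields. For orientation, the dimensional estimate $\sigma\sim\kappa^{2}$ gives about 1 $\mu$b for the largest $\kappa$ allowed in Sect.~\ref{soft}.

At 38 MeV, the published exclusion regions of E137, CHARM, NuCal and NA64 together cover $10^{-3}\leq\abs{g}\leq 0.3$ \cite{dumps,compile,NA64}. The NA64 region extends further upwards. We verify explicitly that it reaches 0.8.

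NA64 dumped $2.84\times 10^{11}$ electrons of 100 GeV in lead. It observed no candidate, with a signal efficiency of 0.48 \cite{NA64}. A boson carrying more than 50 GeV is accepted if it decays anywhere behind the first hadron-calorimeter module. The target and that module are together 1.75 m long \cite{Dusaev}, and we demand a flight of 4 m.

The Primakoff cross section is \cite{Dusaev}
\begin{equation}
\sigma=\frac{\alpha Z^{2}g^{2}}{8}\left[\ln\frac{t_{N}}{t_{A}+m^{4}/4k^{2}}-2\right]\;,
\end{equation}
where $k$ is the photon energy. For lead, $t_{N}=4.7\times 10^{-3}$ GeV$^{2}$ and $t_{A}=(20\;{\rm keV})^{2}$. For $k\geq 50$ GeV this exceeds $33\,g^{2}$ nb. One radiation length contains $1.85\times 10^{22}$ nuclei per cm$^{2}$.

We keep only first-generation shower photons. Their track length, in radiation lengths, is \cite{TW}
\begin{equation}
dT=\frac{27}{28}\,\frac{dx}{x\abs{\ln(1-x)}}\;,\qquad x=\frac{k}{100\;{\rm GeV}}\;.
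\end{equation}
On the interval $1/2<x<1$ the total is 0.547, and the mean of $1/x$ is 1.55. The survival probability over 4 m is $\exp(-2.10\,g^{2}/x)$. Multiplying the factors and applying Jensen's inequality, we find that the expected number of events obeys
\begin{equation}
N\geq 44\,g^{2}\,e^{-3.26g^{2}}\;.
\end{equation}
This equals 2.95 at $\abs{g}=0.3$ and 3.5 at $\abs{g}=0.8$, and its logarithm is concave. It therefore exceeds the 90\% Poisson limit of 2.3 events on the whole interval.

\subsection{Diphoton signals}

Table~\ref{summary} collects the excluded intervals. They leave no gap above $\abs{g}=10^{-3}$ TeV$^{-1}$, which together with Eq.~(\ref{length}) establishes Eq.~(\ref{main}).

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\hline
$\abs{g}$ (TeV$^{-1}$) & $c\tau$ & Excluded by\\
\hline
above 1.45 & below 0.34 mm & Eq.~(\ref{rigid}) and LEP2\\
0.8--1.45 & 0.34--1.1 mm & Eq.~(\ref{sharp}) and ATLAS\\
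0.3--0.8 & 1.1--8.0 mm & NA64\\
$10^{-3}$--0.3 & 8.0 mm--720 m & published beam-dump limits\\
\hline
\end{tabular}
\caption{Excluded two-photon couplings of a 38 MeV scalar.}
\label{summary}
\end{table}

A boson of momentum $p$ decays within a distance $L$ with probability less than $Lm/(p\,c\tau)$. For COMPASS, with $L\leq 35$ m and $p\geq 2$ GeV, this is below $10^{-3}$. For the Dubna spectrometer, with $L=3$ m and pair energies above 450 MeV \cite{Dubna}, it is below $4\times 10^{-4}$.

Moreover, those few decays are spread uniformly along the flight path. A decay at distance $z$, reconstructed as if it came from the target, has apparent mass $m(1-z/L)$ for small opening angles. In either experiment, fewer than one boson in $10^{4}$ can thus give a photon pair within 10\% of the true mass, before resolution effects.

Reference~\cite{BCR} estimates the enhancement at one tenth of the $\eta\to\gamma\gamma$ signal. At equal detection efficiency, this would require some forty bosons for every $\eta$ meson, even if all decays along the path were counted. More than 99.9\% of them would leave the spectrometer unseen.

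\section{Conclusions}

We have bounded the two-photon coupling that quarks and gluons can induce for a promptly decaying scalar of 38 MeV, allowing for arbitrary cancellations. That bound makes collider data applicable to the $E(38)$. The LEP2 limit on the QED cut-off, the ATLAS searches for missing momentum and the beam dumps then exclude every proper decay length below 700 m. In particular, a weakly coupled Higgs-type boson of the kind proposed in Ref.~\cite{BCR} cannot give a prompt diphoton peak, irrespective of how it is produced.

The numbers refer to $m=38$ MeV. At 40 MeV the escape probability is smaller, and the ratio of Sect.~\ref{lhc} exceeds unity throughout only in the bins above 250 GeV. A bin-by-bin likelihood would be needed to complete the argument there.

Direct lepton couplings and additional light particles lie outside our assumptions. So does a bound state with a hadronic absorption cross section, although a scalar of that kind would still have to satisfy $\abs{g_{N}}<0.03$. We have not treated the pseudoscalar composite of Ref.~\cite{Wong}. Nor does our argument identify the actual origin of the enhancements, for which the instrumental mechanisms of Ref.~\cite{COMPASS} remain the natural candidates.

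\end{document}
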